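\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\prd}[1]{\Pi_{#1}\,}
\newcommand{\sm}[1]{\Sigma(#1).\,}
\newcommand{\jdeq}{\equiv}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\N}{\mathbb N}
\newcommand{\unit}{\mathbf 1}
\newcommand{\emptyt}{\mathbf 0}
\newcommand{\El}{\mathsf{El}}
\newcommand{\lift}{{\uparrow}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\refl}{\mathsf{refl}}
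\newcommand{\isprop}{\mathsf{isProp}}
\newcommand{\isequiv}{\mathsf{isequiv}}
\newcommand{\trunc}[1]{\lVert #1\rVert}
\newcommand{\toomega}{\xrightarrow{\omega}}
\newcommand{\ton}[1]{\xrightarrow{[#1]}}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Stage}{\mathsf{Stage}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\sheaf}{\mathsf{sheaf}}
\newcommand{\Lim}{\mathsf{lim}\,}
\newcommand{\MLTT}{\mathsf{MLTT}}
\newcommand{\UF}{\mathsf{UF}}

\title[The Elimination of Propositional Truncations]{Coherently Constant Functions and the Elimination of Propositional Truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Martin-L\"of type theory with univalent universes, and without higher inductive types or resizing, we construct a second hierarchy of univalent universes which is closed under propositional truncation. It can be placed on top of any given universe. Hence truncations, although not definable, can be eliminated from proofs: adding them above a universe is conservative for all statements about that universe, and adding them everywhere is conservative for statements that use universes only to declare parameters.

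We define the truncation of $A$ to be the assertion that a smaller universe and its types satisfy descent along $A$. To express this, we construct Kraus's tower of coherently constant functions by a recursion inside the theory, and we prove his general universal property for a variable truncation level. Both had been conjectured to be impossible. This part does not use univalence.
\end{abstract}

\maketitle

\section{Introduction}

Univalent mathematics expresses existence by the \emph{propositional truncation} $\trunc A$, the least proposition implied by a type $A$ \cite[Chapter 3.7]{HoTT}. Disjunctions, surjections, images and connected types are all defined with it. Martin-L\"of type theory has no such operation, and there are two established ways of supplying it. One is to postulate it, for example as a higher inductive type. The other is Voevodsky's encoding
\begin{equation}\label{eq:voevodsky}
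 \tau_i(A) \;\defeq\; \prd{Q:\UU_i}\isprop(Q)\to(A\to Q)\to Q .
\end{equation}
This type lives in $\UU_{i+1}$ and eliminates only into propositions in $\UU_i$. Voevodsky closed the gap with his impredicative resizing rules \cite{Voe}; see \cite[Section 3.1]{dJE} for an account of what goes wrong without them.

Escard\'o asked whether a cleverer construction from univalence might exist. Swan \cite{Swan} has announced that it does not: univalent type theory has a model in which some type in $\UU_0$ has no truncation in any universe. The known positive results concern special types, such as those with a weakly constant endofunction \cite{KECA}.

Our main result is that univalent type theory nevertheless contains an \emph{inner model} with truncations. We keep $\Sigma$, $\Pi$, identity types, finite sums and natural numbers exactly as they are. We also keep the universes $\UU_0,\ldots,\UU_k$, for an arbitrary $k$, and replace each larger $\UU_i$ by a definable subuniverse $\VV_i$. The new universes are univalent and closed under a truncation which eliminates into all of them (Theorem~\ref{thm:main}). A proof which uses truncations above level $k$ can thus be rewritten as a proof which uses none, and if its conclusion mentions only $\UU_0,\ldots,\UU_k$, then the conclusion is left unchanged (Theorem~\ref{thm:conservative}). The same applies to everything that is built from truncations, such as the set quotients of \cite[Section 3.2]{dJE} and the Rezk completions of \cite{AKS}.

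The construction turns a theorem of Kraus \cite{Kraus} into a definition. Kraus showed that a function $\trunc A\to B$ into an arbitrary type is the same as a \emph{coherently constant} function $A\toomega B$. The latter consists of a function $f:A\to B$, paths between all its values, fillers for the resulting triangles, and so on. In particular, $\trunc A$ implies that every coherently constant function on $A$ comes from a unique element of $B$. If this is so, we say that $B$ has \emph{descent} along $A$ and write $A\perp B$. For $A:\UU_{k+1}$, our truncation is
\begin{equation}\label{eq:slogan}
 (A\perp\UU_k)\;\times\;\prd{B:\UU_k}(A\perp B).
\end{equation}
In contrast to \eqref{eq:voevodsky}, it eliminates into a universe of which it is itself a member.

For \eqref{eq:slogan} to make sense, $A\toomega B$ must be a type of the theory. In \cite{Kraus}, the approximations $A\ton nB$ are generated in the meta-theory, as types of strict natural transformations between semi-simplicial diagrams, and their limit is postulated. It is conjectured in \cite[Section 11]{Kraus} that no function $\N\to\UU$ produces these approximations, and that the equivalence $(\trunc A\to B)\simeq(A\ton{n+1}B)$ for $n$-types $B$ cannot be proved for a variable $n$. We refute both conjectures (Theorems~\ref{thm:finite} and~\ref{thm:comparison}). Our recursion takes four lines, and its verification needs no axiom other than function extensionality.

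There are other ways of describing maps out of a truncation. Van Doorn \cite{vD}, Kraus \cite{Kraus16} and Rijke \cite{Rijke} present $\trunc A$ as a sequential colimit of non-recursive higher inductive types. Mapping out of their sequences gives internal towers with the same limit as the tower of \cite{Kraus}, but with different stages. Our recursion is closest to the one for maps out of Rijke's join powers. The difference is that we require each new datum to lift the previous one, as is familiar from the James construction \cite{Bru}. Describing simplices as iterated cones is also the basis of displayed type theory \cite{KS}, and Shulman \cite{ShuIdem} has used sequential limits to obtain fully coherent idempotents. Very recently, Aberl\'e \cite{Abe} has defined semi-simplicial types from a parametricity axiom which contradicts excluded middle. We assume no such axiom, and we do not construct general semi-simplicial types.

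The universes $\VV_i$ consist of sheaves for the finest topology in which certain given types are sheaves, a notion that goes back to \cite[Expos\'e II]{SGA}. That a left exact modality gives a model of univalent type theory is known from \cite{QT,RSS,CRS}, and Main Lemma~\ref{lem:universe} adapts an argument found there. In those works the modality is assumed, or obtained from resizing, from higher inductive types or from a particular model. None of these is available to us. We never construct a sheafification, and the tower supplies the smallness that the argument needs.

\medskip\noindent\textbf{Contents.}
Section~\ref{sec:first} motivates the two constructions, and Section~\ref{sec:background} fixes the type theory and recalls some standard facts. We define the tower in Section~\ref{sec:tower}, prove its universal property in Section~\ref{sec:up}, and identify it with Kraus's tower in Section~\ref{sec:comparison}. The universes of sheaves are introduced in Section~\ref{sec:sheaves}, and Section~\ref{sec:main} contains the main theorem; these two sections do not depend on Section~\ref{sec:comparison}. In Section~\ref{sec:conclusions} we discuss the scope of the results.

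\medskip\noindent\textbf{Notation.}
We follow \cite{HoTT} and \cite{Kraus}. Identity types are written $=$, equivalences $\simeq$, and judgmental equalities $\jdeq$. Transport along $p$ is $p_*$. Given $p:x=x'$ and $q:p_*(y)=y'$, we write $\mathsf{pair}^=(p,q):(x,y)=(x',y')$ for the path defined by $\mathsf{pair}^=(\refl,\refl)\defeq\refl$. Universe levels $i,j,k,l$ are always external. Other natural numbers are internal variables, except in Section~\ref{sec:comparison}.

\section{The First Few Levels}\label{sec:first}

\subsection{Constancy and Cones}
The first two conditions that \cite{Kraus} imposes on $f:A\to B$ are
\begin{align*}
 c&:\prd{a^1a^2:A}f(a^1)=f(a^2),\\
 d&:\prd{a^1a^2a^3:A}c(a^1,a^2)\cdot c(a^2,a^3)=c(a^1,a^3).
\end{align*}
Continuing in this form appears to require a description of the boundary of every simplex. We can avoid this by singling out the last variable.

Call a point $b:B$ together with $q:\prd{a:A}f(a)=b$ a \emph{cone} on $f$ with tip $b$. Then $c$ equips every value $f(a)$ with the structure $c(-,a)$ of a cone. If $(b,q)$ is any cone, the path $q(a)$ connects the tips of $(f(a),c(-,a))$ and $(b,q)$. We may ask that it extends to a path between these cones, which means
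\[
 \prd{a:A}\,q(a)_*(c(-,a))=q,
 \quad\text{or equivalently}\quad
 \prd{a^1a^2:A}c(a^1,a^2)\cdot q(a^2)=q(a^1).
\]
This is a refined notion of cone, and $d$ says precisely that each $(f(a^3),c(-,a^3))$ is a cone in the refined sense. The refined cones are again connected by paths to the distinguished ones, so the step can be repeated. No simplicial identity has to be remembered along the way.

\subsection{Outline of the General Idea}
If $A:\UU_1$, then $\tau_0(A)$ lies in $\UU_1$ as well. One might therefore try to keep $\tau_0$ as the truncation and to discard those types of $\UU_1$ for which it does not work. The obstacle is unique choice. Suppose that $B:\UU_0$, that $R$ is a family of large propositions, and that $\sm{b:B}R(b)$ is a proposition implied by $A$. We would have to extract an element of $B$ from $\tau_0(A)$, and there is no small proposition at hand through which to do so.

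The remedy is to build this ability into the definition. The function $A\to B$ in question is coherently constant, so we declare $A$ to be inhabited when all coherently constant functions into small types have a unique value. We then retain the large types that agree with this verdict. They are closed under the type formers, and the verdict itself is one of them. Finally, univalence shows that the universe which they form agrees as well, so that the construction can be iterated without changing the truncation.

\section{Universes, Null Types, and Towers}\label{sec:background}

\noindent\textbf{The type theory.}
By $\MLTT$ we mean intensional type theory with $\emptyt$, $\unit$, $+$, $\N$, $\Sigma$, $\Pi$ and identity types, with judgmental $\eta$-rules for $\unit$, $\Sigma$ and $\Pi$, with function extensionality, and with a hierarchy of universes in the style of Tarski (see \cite{Pal}).

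\begin{definition}[Hierarchy]\label{def:hierarchy}
A \emph{hierarchy} consists of types $\UU_0,\UU_1,\ldots$ of \emph{codes}, a type $\El_i(a)$ for each $a:\UU_i$, and the following.
\begin{enumerate}
\item Each $\UU_i$ has codes for $\emptyt$, $\unit$ and $\N$, and operations on codes for $+$, $\Sigma$, $\Pi$ and identity types. The decoding $\El_i$ sends them judgmentally to the corresponding type formers.
\item There is a code $u_i:\UU_{i+1}$ with $\El_{i+1}(u_i)\jdeq\UU_i$.
\item There is a map $\lift:\UU_i\to\UU_{i+1}$ with $\El_{i+1}(\lift a)\jdeq\El_i(a)$.
\end{enumerate}
No judgmental equations between codes are required.
\end{definition}

The cumulative universes of \cite{HoTT} are an instance. We omit $\El$ and $\lift$ wherever possible. Note that any finitely many types and families have codes in a common universe. We write $\UF$ for $\MLTT$ together with the univalence of each $\UU_i$. Until Section~\ref{sec:main} we work in $\MLTT$.

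\begin{definition}[Truncations]\label{def:truncations}
A hierarchy \emph{has truncations at level $i$} if there is a function $\trunc-:\UU_i\to\UU_i$ such that each $\trunc A$ is a proposition with a map $A\to\trunc A$, and such that for every level $l$ we have
\[
 \prd{A:\UU_i}\prd{Q:\UU_l}\isprop(Q)\to(A\to Q)\to\trunc A\to Q .
\]
The theory $\UF^{\geq j}$ extends $\UF$ by constants which provide truncations at all levels $i\geq j$.
\end{definition}

As in \cite{Kraus} and \cite{dJE}, there is no judgmental computation rule. Thus $\UF^{\geq0}$ is univalent type theory with propositional truncations. In their absence we use the following substitute.

\begin{definition}[Support]
An \emph{$i$-support} of $A$ is a proposition $P$, in any universe, with a map $A\to P$, such that every proposition in $\UU_i$ which is implied by $A$ is implied by $P$.
\end{definition}

Supports always exist, since $\tau_l(A)$ is an $i$-support for every $l\geq i$. A truncation of $A$ is an $i$-support for all $i$.

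\medskip\noindent\textbf{Null types.}
Let $P$ be a proposition. A type $Z$ is \emph{$P$-null} if the map $\delta:Z\to(P\to Z)$ given by $\delta(z)\defeq\lambda p.z$ is an equivalence. These are the modal types of the open modality of \cite{RSS}.

\begin{lemma}\label{lem:null}
Let $P$ be a proposition.
\begin{enumerate}
\item Contractible types are $P$-null. The $P$-null types are closed under equivalence, $\Sigma$, identity types, and $\Pi$ over arbitrary types.
\item If there is a map $A\to P$, then every type of the form $\prd{a:A}Z(a)$ is $P$-null.
\item If $\delta:Z\to(P\to Z)$ has a left inverse, then $Z$ is $P$-null.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\Pi$, exchange the order of the arguments. For identity types, we have $(z=z')\simeq(\delta z=\delta z')\simeq(P\to z=z')$. For $\Sigma$, the map $\delta$ is the composite
\begin{align*}
 \sm{z:Z}W(z)&\simeq\sm{z:Z}(P\to W(z))\\
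 &\simeq\sm{u:P\to Z}\prd{p:P}W(u(p))\simeq\big(P\to\sm{z:Z}W(z)\big).
\end{align*}
The rest of (i) is clear. If $P$ is inhabited, it is contractible and all types are $P$-null. In (ii), each $Z(a)$ is therefore $P$-null, and (i) applies. For (iii), let $r$ be a left inverse. Given $u:P\to Z$ and $p:P$, we have $u=\delta(u(p))$ and hence $r(u)=u(p)$. This shows $\delta(r(u))=u$.
\end{proof}

\noindent\textbf{Towers.}
A \emph{tower} is a family $Z$ over $\N$ with maps $d_n:Z_{n+1}\to Z_n$. Its limit is
\[
 \Lim Z\;\defeq\;\sm{z:\prd{n:\N}Z_n}\prd{n:\N}d_n(z_{n+1})=z_n .
\]

\begin{lemma}\label{lem:towers}
Let $Z$ be a tower.
\begin{enumerate}
\item If $d_n$ is an equivalence for all $n\geq m$, then so is the projection $\Lim Z\to Z_m$.
\item If we have, for each $n$, a point $c_n:Z_n$ and a proof of $\prd{w:Z_{n+1}}c_n=d_n(w)$, then $\Lim Z$ is contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
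The entry $z_0$ and the first path form a singleton and can be removed. By induction on $m$, this reduces (i) to the case $m=0$. The conditions can then be rewritten as $z_{n+1}=d_n^{-1}(z_n)$. By the universal property of $\N$, the solutions of this recursion with a given $z_0$ form a contractible type (see also \cite{ACS}). In (ii), the limit is equivalent to $\prd{n:\N}\sm{z:Z_n}c_n=z$, a product of singletons.
\end{proof}

\section{The Tower of Coherence Conditions}\label{sec:tower}

Fix levels $i\leq l$ and a type $A:\UU_i$. The following definition collects what was needed in Section~\ref{sec:first} to pass from one condition to the next.

\begin{definition}[Stage]
A \emph{stage} is a tuple $\sigma\jdeq(X,Y,f,h)$ with
\[
 X:\UU_l,\quad Y:X\to\UU_i,\quad f:A\to X,\quad h:\prd{x:X}Y(x)\to\prd{a:A}f(a)=x .
\]
We write $\Stage$ for the type of stages, and we put
\[
 \Cone(\sigma)\defeq\sm{x:X}Y(x),\qquad \Step(\sigma)\defeq\prd{a:A}Y(f(a)).
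\]
For $g:\Step(\sigma)$, the \emph{next stage} $\sigma\cdot g\jdeq(X',Y',f',h')$ is given by
\begin{equation}\label{eq:next}
\begin{aligned}
 X'&\defeq\sm{x:X}Y(x)\\
 Y'(x,y)&\defeq\prd{a:A}\,h(x,y,a)_*(g(a))=y\\
 f'(a)&\defeq(f(a),g(a))\\
 h'((x,y),q,a)&\defeq\mathsf{pair}^=\big(h(x,y,a),q(a)\big).
\end{aligned}
\end{equation}
\end{definition}

\begin{definition}[The tower of a stage]
Given a stage $\sigma$, we define by recursion on $n:\N$ a type $N_n(\sigma):\UU_i$ together with a stage $\sigma_t$ for every $t:N_n(\sigma)$:
\begin{align*}
 N_0(\sigma)&\defeq\unit, & \sigma_\star&\defeq\sigma,\\
 N_{n+1}(\sigma)&\defeq\sm{t:N_n(\sigma)}\Step(\sigma_t), & \sigma_{(t,g)}&\defeq\sigma_t\cdot g .
\end{align*}
The first projections make this a tower, and we call its limit $N_\omega(\sigma)$. The components of $\sigma_t$ are denoted by $X_t,Y_t,f_t,h_t$.
\end{definition}

This is an ordinary recursion with values in $\sm{N:\UU_i}(N\to\Stage)$. It will be important that $N_\omega(\sigma)$ lies in $\UU_i$, however large $X$ is.

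\begin{definition}[Coherently constant functions]\label{def:coh}
For $B:\UU_i$, let $\sigma^B$ be the stage with $X\defeq\unit$ and $Y(x)\defeq B$, with $f$ the unique map, and with $h(x,y,a)\defeq\refl$. For $n\geq-1$, we define
\[
 (A\ton nB)\defeq N_{n+1}(\sigma^B),\qquad (A\toomega B)\defeq N_\omega(\sigma^B).
\]
\end{definition}

The first three steps of this tower are, up to the rewriting in Section~\ref{sec:first}, the data $f$, $c$ and $d$. Kraus's strategy of expanding and contracting $\Sigma$-types now amounts to two short arguments. The first is the expansion.

\begin{lemma}\label{lem:expand}
Let $T_n\defeq\sm{t:N_n(\sigma)}\Cone(\sigma_t)$. For every $n$, the map
\[
 \pi_n:T_{n+1}\to T_n,\qquad \pi_n(t,z)\defeq(\fst(t),\fst(z)),
\]
is an equivalence.
\end{lemma}
\begin{proof}
The map is well-typed because $X_{(t,g)}\jdeq\Cone(\sigma_t)$. After reordering components it is a projection, and its fibre over $(t,(x,y))$ is
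\[
 \sm{g:\prd{a:A}Y_t(f_t(a))}\prd{a:A}\,h_t(x,y,a)_*(g(a))=y .
\]
By distributivity of $\Pi$ over $\Sigma$, this is the product over $a:A$ of the fibres of $h_t(x,y,a)_*$ at $y$. Transport is an equivalence, so these are contractible.
\end{proof}

Let $(t,e):N_\omega(\sigma)$, so that $t_n:N_n(\sigma)$ and $e_n:\fst(t_{n+1})=t_n$. The types $C(t,e)_n\defeq\Cone(\sigma_{t_n})$ form a tower with the maps $z\mapsto(e_n)_*(\fst(z))$. We have equivalences
\begin{equation}\label{eq:expand}
 \Cone(\sigma)\;\simeq\;T_0\;\simeq\;\Lim T\;\simeq\;\sm{(t,e):N_\omega(\sigma)}\Lim C(t,e).
\end{equation}
The second comes from Lemmata~\ref{lem:expand} and~\ref{lem:towers}(i). The third comes from distributivity and the description of paths in $\Sigma$-types.

\begin{definition}[Canonical function]
Let $\kappa:\Cone(\sigma)\to N_\omega(\sigma)$ be the composite of \eqref{eq:expand} with the first projection. For $\sigma^B$, we regard it as a function $\kappa:B\to(A\toomega B)$.
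\end{definition}

\begin{mainlemma}\label{lem:contract}
Given a point $a_0:A$, the function $\kappa$ is an equivalence for every stage $\sigma$.
\end{mainlemma}
\begin{proof}
We must show that each $\Lim C(t,e)$ is contractible. For $(x,y):\Cone(\sigma_{t_{n+1}})$, we have the path
\[
 h_{t_{n+1}}(x,y,a_0)\;:\;f_{t_{n+1}}(a_0)=x .
\]
The $n$-th map of the tower $C(t,e)$ is therefore homotopic to the constant map with value $(e_n)_*(f_{t_{n+1}}(a_0))$, and Lemma~\ref{lem:towers}(ii) applies.
\end{proof}

\section{The General Universal Property}\label{sec:up}

We state the universal property for supports, so that it is meaningful whether or not truncations exist. We also need a dependent version. Let $P$ be an $i$-support of $A$ and $F:P\to\UU_i$ a family. Choosing $l\geq i$ with $P:\UU_l$, we obtain a stage $\sigma^F\defeq(P,F,f,h)$, where $f$ is the given map $A\to P$ and $h$ is supplied by the proof that $P$ is a proposition.

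\begin{theorem}[Internal general universal property]\label{thm:up}
Let $A:\UU_i$, and let $P$ be an $i$-support of $A$.
\begin{enumerate}
\item For $B:\UU_i$, there is an equivalence $(P\to B)\simeq(A\toomega B)$ whose composite with $\delta:B\to(P\to B)$ is homotopic to $\kappa$.
\item For $F:P\to\UU_i$, the type $\prd{p:P}F(p)$ is equivalent to the type $N_\omega(\sigma^F):\UU_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both parts concern a stage $\sigma\jdeq(X,Y,f,h)$ in which $X$ is a proposition, together with a map $x:P\to X$. For $p:P$, define $\kappa_p:Y(x(p))\to N_\omega(\sigma)$ by $\kappa_p(y)\defeq\kappa(x(p),y)$. We claim that both maps in
\begin{equation}\label{eq:cospan}
 \prd{p:P}Y(x(p))\;\xrightarrow{\;u\,\mapsto\,\lambda p.\kappa_p(u(p))\;}\;\big(P\to N_\omega(\sigma)\big)\;\xleftarrow{\;\delta\;}\;N_\omega(\sigma)
\end{equation}
are equivalences.

Let $p:P$. Then $X$ is contractible, so $y\mapsto(x(p),y)$ is an equivalence onto $\Cone(\sigma)$. By Main Lemma~\ref{lem:contract}, $A$ implies $\isequiv(\kappa_p)$. This is a proposition in $\UU_i$, because the domain and codomain of $\kappa_p$ lie in $\UU_i$. Hence it follows from $p$, and the left map is an equivalence.

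Each $\Step(\sigma_t)$ is a product over $A$, and thus $P$-null by Lemma~\ref{lem:null}(ii). By Lemma~\ref{lem:null}(i) and induction, all $N_n(\sigma)$ are $P$-null, and so is their limit. The right map is therefore an equivalence as well.

In case (i), the left map sends $\delta(b)$ to $\delta(\kappa(b))$, which gives the stated homotopy.
\end{proof}

The finite cases follow, with the truncation level now being a variable.

\begin{theorem}[Finite cases, uniformly]\label{thm:finite}
For $A$, $P$ and $B$ as above, there is a term of type
\[
 \prd{n\geq-2}\;\mathsf{is}\text{-}n\text{-}\mathsf{type}(B)\;\to\;\big((P\to B)\simeq(A\ton{n+1}B)\big).
\]
In the presence of truncations, this holds in particular for $P\defeq\trunc A$.
\end{theorem}
\begin{proof}
By \eqref{eq:next}, if all $Y(x)$ are $(m+1)$-types, then all $Y'(x,y)$ are $m$-types, and if the former are contractible, then so are the latter. Induction on $r$ shows that the values of $Y_t$ are $\max(n-r,-2)$-types for $t:N_r(\sigma^B)$. For $r\geq n+2$, the type $\Step(\sigma^B_t)$ is therefore contractible, and $N_{r+1}(\sigma^B)\to N_r(\sigma^B)$ is an equivalence. Lemma~\ref{lem:towers}(i) gives $N_\omega(\sigma^B)\simeq N_{n+2}(\sigma^B)$, and we compose with Theorem~\ref{thm:up}(i).
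\end{proof}

\section{Comparison with the Semi-simplicial Definition}\label{sec:comparison}

We now justify our use of Kraus's notation. In this section $n$ is an external natural number, and $A$ and $B$ are fixed types in some context. The syntactic category over this context is a type-theoretic fibration category \cite[Example 2.9]{ShuInv}, so the finite constructions of \cite{Kraus} apply to it.

We recall what we need of them. The \emph{equality semi-simplicial type} of $B$ is a Reedy fibrant semi-simplicial type $E$, whose face maps we denote by $d_s$, with maps $\eta_n:B\to E_n$ that commute strictly with faces. Each $\eta_n$ is an equivalence \cite[Lemma 5.1]{Kraus}. For $n\geq1$, the fibration from $E_n$ to any of its horns is an equivalence \cite[Main Lemma 6.1]{Kraus}.

For a tuple $\vec a$, let $\vec a\setminus s$ be the result of deleting the entry with index $s$. A \emph{transformation of length $n$} is a list of terms $\theta_r(a_0,\ldots,a_r):E_r$, for $r<n$, such that
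\begin{equation}\label{eq:transformation}
 d_s\,\theta_r(\vec a)\jdeq\theta_{r-1}(\vec a\setminus s)\qquad(r\geq1,\ s\leq r).
\end{equation}
Kraus's type $\mathcal N_{A,B}([n])$ is the nested $\Sigma$-type whose terms, in any context, correspond to transformations of length $n+1$ \cite[Definition 7.1]{Kraus}. The \emph{canonical element} associated with $b:B$ has $\theta_r(\vec a)\jdeq\eta_r(b)$.

A direct comparison would involve computing boundaries of simplices. Instead, we show that both towers have a structure which is unique up to equivalence.

\begin{definition}[Cone system]
A \emph{cone system} provides, for each $n$, a type $K_n$, types $X_n(t)$ and $Y_n(t,x)$ for $t:K_n$ and $x:X_n(t)$, a term $f_n(t,a):X_n(t)$ for $a:A$, and a map
\[
 \varepsilon_n\jdeq(\bar t_n,\bar x_n,\bar y_n)\;:\;B\to\sm{t:K_n}\sm{x:X_n(t)}Y_n(t,x).
\]
We require that every $\varepsilon_n$ is an equivalence, that $K_0\jdeq\unit$ and $X_0(t)\jdeq\unit$, and that
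\begin{align*}
 K_{n+1}&\jdeq\sm{t:K_n}\prd{a:A}Y_n(t,f_n(t,a)), & \bar t_{n+1}(b)&\jdeq(\bar t_n(b),\lambda a.\bar y_n(b)),\\
 X_{n+1}(t,g)&\jdeq\sm{x:X_n(t)}Y_n(t,x), & \bar x_{n+1}(b)&\jdeq(\bar x_n(b),\bar y_n(b)),\\
 f_{n+1}((t,g),a)&\jdeq(f_n(t,a),g(a)).
\end{align*}
\end{definition}

By induction we have $f_n(\bar t_n(b),a)\jdeq\bar x_n(b)$, which makes the formula for $\bar t_{n+1}$ well-typed. To specify a cone system, one only has to choose the pairs $(Y_n,\bar y_n)$ one after the other.

\begin{lemma}\label{lem:unique}
For any two cone systems, there are equivalences $K_n\simeq K'_n$ which commute up to homotopy with the projections and with the maps $\bar t_n$ and $\bar t'_n$.
\end{lemma}
\begin{proof}
The choices
\[
 Y_n(t,x)\defeq\sm{b:B}(\bar t_n(b),\bar x_n(b))=(t,x),\qquad\bar y_n(b)\defeq(b,\refl)
\]
give a cone system, by contractibility of singletons. It suffices to compare this one with an arbitrary system, which we mark with primes. By induction, we construct equivalences $\varphi_n:K_n\to K'_n$ and $\psi_n(t,-):X_n(t)\to X'_n(\varphi_n(t))$ with
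\begin{equation}\label{eq:strict}
\begin{gathered}
 \psi_n(t,f_n(t,a))\jdeq f'_n(\varphi_n(t),a),\\
 \varphi_n(\bar t_n(b))\jdeq\bar t'_n(b),\qquad
 \psi_n(\bar t_n(b),\bar x_n(b))\jdeq\bar x'_n(b).
\end{gathered}
\end{equation}
For $n=0$ we take identities. Given $\varphi_n$ and $\psi_n$, the last two equations allow us to define
\[
 \chi_n(t,x,-):Y_n(t,x)\to Y'_n(\varphi_n(t),\psi_n(t,x))
\]
by path induction, sending $(b,\refl)$ to $\bar y'_n(b)$. The map $(\varphi_n,\psi_n,\chi_n)$ between the total types takes $\varepsilon_n$ to $\varepsilon'_n$ and is thus an equivalence. It lies over the equivalence $(\varphi_n,\psi_n)$, so every $\chi_n(t,x,-)$ is an equivalence \cite[Theorem 4.7.7]{HoTT}. Now put
\begin{align*}
 \varphi_{n+1}(t,g)&\defeq\big(\varphi_n(t),\ \lambda a.\chi_n(t,f_n(t,a),g(a))\big),\\
 \psi_{n+1}((t,g),(x,y))&\defeq\big(\psi_n(t,x),\ \chi_n(t,x,y)\big).
\end{align*}
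The first formula is well-typed by the first equation of \eqref{eq:strict}. Both maps are equivalences, since $\Sigma$ and $\Pi$ preserve equivalences. The equations \eqref{eq:strict} for $n+1$ follow by unfolding the definitions.
\end{proof}

\begin{theorem}[Definability of Kraus's tower]\label{thm:comparison}
For every numeral $n$, the value at $n$ of the function $\lambda n.(A\ton nB)$ of Definition~\ref{def:coh} is equivalent to $\mathcal N_{A,B}([n])$. The equivalences respect projections and canonical elements up to homotopy.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:unique}, it is enough to exhibit both towers as cone systems.

For our tower, we take $K_n\defeq N_n(\sigma^B)$, and let $X_n,Y_n,f_n$ be the components of $\sigma^B_t$. We define $\bar y_n$ by induction while maintaining the equation
\[
 h_{\bar t_n(b)}(\bar x_n(b),\bar y_n(b),a)\jdeq\refl .
\]
It holds for $\bar y_0(b)\defeq b$. If it holds for $n$, the type of $\bar y_{n+1}(b)$ computes to $\prd{a:A}\bar y_n(b)=\bar y_n(b)$. We choose $\lambda a.\refl$, and the equation for $n+1$ is $\mathsf{pair}^=(\refl,\refl)\jdeq\refl$. The map $\varepsilon_0$ is an equivalence and $\pi_n\circ\varepsilon_{n+1}\jdeq\varepsilon_n$. By Lemma~\ref{lem:expand}, all $\varepsilon_n$ are equivalences. This also shows that $\bar t_n(b)$ is equal to the $n$-th entry of $\kappa(b)$.

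We turn to Kraus's tower. Let $\theta$ be a transformation of length $n$, and let $m\leq n+1$. A \emph{cone of length $m$} on $\theta$ is a list of terms $u_r(a_0,\ldots,a_{r-1}):E_r$, for $r<m$, such that for $r\geq1$
\begin{equation}\label{eq:cone}
 d_s\,u_r(\vec a)\jdeq u_{r-1}(\vec a\setminus s)\quad(s<r),\qquad\quad d_r\,u_r(\vec a)\jdeq\theta_{r-1}(\vec a).
\end{equation}
We construct a cone system with the following properties, which are to hold in every context and compatibly with substitution. Terms of $K_n$ correspond to transformations $\theta$ of length $n$, and terms of $X_n(\theta)$ to cones of length $n$. The term $f_n(\theta,a)$ is the cone $u_r(\vec a)\jdeq\theta_r(\vec a,a)$. All entries of $\bar t_n(b)$ and $\bar x_n(b)$ are given by the $\eta_r(b)$.

Assume this for $n$, and let $u$ be a cone of length $n$ on $\theta$. The faces which \eqref{eq:cone} prescribes for a further entry $u_n(\vec a)$ agree on their common faces, by \eqref{eq:transformation} and the lower instances of \eqref{eq:cone}. They thus determine a point of the matching object of $E$ at $[n]$. Let $Y_n(\theta,u)$ be the product, over $\vec a:A^n$, of the fibres of $E_n$ over these points. Its terms are the extensions of $u$ to length $n+1$, and we let $\bar y_n(b)$ be the extension by $\eta_n(b)$. An extension of $f_n(\theta,a)$ for every $a$ is exactly a term $\theta_n(\vec a,a)$ satisfying \eqref{eq:transformation}. Hence the properties hold for $n+1$. In particular, $K_{n+1}$ is isomorphic to $\mathcal N_{A,B}([n])$.

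It remains to see that each $\varepsilon_n$ is an equivalence. For $n=0$ it is $\eta_0$, up to isomorphism. The codomain of $\varepsilon_n$ classifies a transformation $\theta$ of length $n$ with a cone $u$ of length $n+1$. Forgetting $\theta_n$ and $u_{n+1}$ takes $\varepsilon_{n+1}$ to $\varepsilon_n$, so it suffices to show that, for given $(\theta,u)$, the type of pairs $(\theta_n,u_{n+1})$ is contractible.

For $\vec a:A^{n+1}$, the faces $u_n(\vec a\setminus s)$ with $s\leq n$ form a horn of an $(n+1)$-simplex, the last face being absent. A pair $(\theta_n,u_{n+1})$ is the same as a filler $u_{n+1}(\vec a)$ of this horn for every $\vec a$. Indeed, \eqref{eq:cone} forces $\theta_n(\vec a)\jdeq d_{n+1}u_{n+1}(\vec a)$, and if $n\geq1$, this term satisfies
\[
 d_s\,d_{n+1}\,u_{n+1}(\vec a)\jdeq d_n\,d_s\,u_{n+1}(\vec a)\jdeq d_n\,u_n(\vec a\setminus s)\jdeq\theta_{n-1}(\vec a\setminus s)
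\]
for $s\leq n$, as \eqref{eq:transformation} demands. The fillers of a horn in $E$ form a contractible type, and so does their product over $A^{n+1}$.
\end{proof}

\section{Universes of Sheaves}\label{sec:sheaves}

We return to internal reasoning, still without univalence.

\begin{definition}[Descent]
For $A,Z:\UU_i$, let $A\perp Z$ be the proposition that $\kappa:Z\to(A\toomega Z)$ is an equivalence.
\end{definition}

This proposition lies in $\UU_i$. By Theorem~\ref{thm:up}(i), for every $i$-support $P$ of $A$ we have
\begin{equation}\label{eq:descent-null}
 A\perp Z\quad\text{if and only if}\quad Z\text{ is $P$-null}.
\end{equation}
We may take $P\defeq\tau_l(A)$ with $l$ as large as we like. Consequently, up to logical equivalence, $A\perp Z$ depends neither on the universe in which it is formed nor on the codes chosen for $A$ and $Z$. We use this without further mention. The left side of \eqref{eq:descent-null} gives us control over sizes, while the right side gives the closure properties.

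\begin{lemma}\label{lem:descent}
The following hold for types in arbitrary universes.
\begin{enumerate}
\item The types $Z$ with $A\perp Z$ include the contractible types and are closed under equivalence, $\Sigma$, identity types, and $\Pi$ over arbitrary types.
\item $A$ implies $A\perp Z$.
\item If $Q$ is a proposition with $A\perp Q$ and $A\to Q$, then $Q$ holds.
\item If $A\perp Z$, then $A\perp(A'\perp Z)$ for every type $A'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case, let $P$ be a support of $A$ for a universe that contains all the other types involved. By \eqref{eq:descent-null}, part (i) is Lemma~\ref{lem:null}(i). Part (ii) is Main Lemma~\ref{lem:contract}. In (iii) we obtain a map $P\to Q$, and $Q$ is $P$-null.

For (iv), choose a support $P'$ of $A'$ as in \eqref{eq:descent-null}. The proposition $A'\perp Z$ is equivalent to
\[
 \prd{u:P'\to Z}\mathsf{isContr}\big(\sm{z:Z}\delta(z)=u\big).
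\]
This type is built from $Z$ by the operations listed in (i).
\end{proof}

Fix a level $k$ for the rest of the construction.

\begin{definition}[Covers and sheaves]\label{def:sheaves}
By external recursion on $i$, we define a type $\VV_i:\UU_{i+1}$ with a map to $\UU_i$, through which we regard its elements as types. For $i\leq k$, let $\VV_i\defeq\UU_i$. For $i\geq k$ and $A,Z:\UU_{i+1}$, let
\begin{align*}
 \cov_{i+1}(A)&\defeq(A\perp\VV_i)\times\prd{B:\VV_i}(A\perp B)&&:\ \UU_{i+1},\\
 \sheaf_{i+1}(Z)&\defeq\prd{A:\UU_{i+1}}\cov_{i+1}(A)\to(A\perp Z)&&:\ \UU_{i+2},\\
 \VV_{i+1}&\defeq\sm{Z:\UU_{i+1}}\sheaf_{i+1}(Z)&&:\ \UU_{i+2}.
\end{align*}
We call $A$ a \emph{cover} if $\cov_{i+1}(A)$ holds, and $Z$ a \emph{sheaf} if $\sheaf_{i+1}(Z)$ holds.
\end{definition}

Both conditions are propositions. Being a sheaf is a large condition, but this does no harm, since it is only used to form a universe. Being a cover has the same size as $A$.

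\begin{proposition}\label{prop:hierarchy}
The types $\VV_i$ form a hierarchy, which coincides with the given one up to level $k$.
\end{proposition}
\begin{proof}
For $i\geq k$, we decode an element of $\VV_{i+1}$ by decoding its first component. On first components we use the codes and operations of $\UU_{i+1}$. The judgmental equations of Definition~\ref{def:hierarchy} are then automatic, and we only have to supply proofs of the sheaf condition.

The type $\VV_i$ is a sheaf by the first factor of $\cov_{i+1}$, and each of its elements is a sheaf by the second. This gives $u_i$ and $\lift$. By induction, $\VV_i$ contains $\emptyt$, $\unit$, $\unit+\unit$ and $\N$, so these are sheaves too. Closure under $\Sigma$, $\Pi$ and identity types follows by applying Lemma~\ref{lem:descent}(i) to each cover. Finally, a sum of two sheaves is equivalent to a $\Sigma$-type of sheaves over $\unit+\unit$.
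\end{proof}

\begin{proposition}\label{prop:one-level}
Let $i>k$ and $A:\UU_i$. Then $\cov_i(A)$ is a proposition, it is a sheaf, and it is implied by $A$. Every proposition $Q:\VV_i$ which is implied by $A$ is implied by $\cov_i(A)$.
\end{proposition}
\begin{proof}
The map $A\to\cov_i(A)$ comes from Lemma~\ref{lem:descent}(ii). To check the sheaf condition, let $C:\UU_i$ be a cover. The type $\cov_i(A)$ is a product of types $A\perp Z$, where $Z$ is $\VV_{i-1}$ or one of its elements. For each such $Z$ we have $C\perp Z$, because $C$ is a cover. Hence $C\perp(A\perp Z)$ by Lemma~\ref{lem:descent}(iv), and $C\perp\cov_i(A)$ by Lemma~\ref{lem:descent}(i).

For the last claim, assume $\cov_i(A)$. As $Q$ is a sheaf, we get $A\perp Q$, and Lemma~\ref{lem:descent}(iii) yields $Q$.
\end{proof}

Thus, already in $\MLTT$, every universe is contained in a universe $\VV$ with an operation $\VV\to\VV$ that reflects onto the propositions of $\VV$.

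\section{The Main Theorem}\label{sec:main}

So far, $\cov_i(A)$ only eliminates into $\VV_i$. To remove this restriction, we have to show that a cover at one level remains a cover at the next. This is the point at which we use univalence, and we work in $\UF$ from now on.

\begin{mainlemma}\label{lem:universe}
Let $i>k$ and $A:\UU_i$. Then $\cov_i(A)$ implies $A\perp\VV_i$.
\end{mainlemma}
\begin{proof}
Let $P\defeq\tau_{i+1}(A)$, which is both an $i$-support and an $(i+1)$-support of $A$. By \eqref{eq:descent-null} and Lemma~\ref{lem:null}(iii), it is enough to find a left inverse $r$ of $\delta:\VV_i\to(P\to\VV_i)$.

Let $F:P\to\VV_i$. The natural candidate for $r(F)$ is $\prd{p:P}F(p)$, but this type lies in $\UU_{i+2}$. Theorem~\ref{thm:up}(ii), applied to the underlying family of $F$, provides the equivalent type $N_\omega(\sigma^F):\UU_i$. If $C:\UU_i$ is a cover, then $C\perp F(p)$ for all $p$, and so $C\perp N_\omega(\sigma^F)$ by Lemma~\ref{lem:descent}(i). Therefore $N_\omega(\sigma^F)$ is a sheaf and defines an element $r(F):\VV_i$.

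For $Z:\VV_i$ we have $A\perp Z$, since $A$ is a cover. Using \eqref{eq:descent-null}, we obtain
\[
 r(\delta(Z))\;\simeq\;(P\to Z)\;\simeq\;Z .
\]
Univalence turns this into a path in $\UU_i$. As $\sheaf_i$ is a family of propositions, we get a path $r(\delta(Z))=Z$ in $\VV_i$.
\end{proof}

\begin{theorem}[An inner model with truncations]\label{thm:main}
In $\UF$, for every $k$, the types $\VV_i$ form a hierarchy of univalent universes. It coincides with the given hierarchy up to level $k$, and it has truncations at every level $i>k$, given by $\trunc A\defeq\cov_i(A)$.
\end{theorem}
\begin{proof}
We have a hierarchy by Proposition~\ref{prop:hierarchy}. The map $\VV_i\to\UU_i$ is an embedding and commutes with decoding, so $\VV_i$ is univalent.

Let $i>k$. By Proposition~\ref{prop:one-level}, $\cov_i$ defines a function $\VV_i\to\VV_i$ whose value at $A$ is a proposition implied by $A$. We claim that
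\[
 \cov_i(A)\to\cov_{i+1}(A)
\]
for all $A:\UU_i$. The first factor of the conclusion is Main Lemma~\ref{lem:universe}, and the second holds because the elements of $\VV_i$ are sheaves. By external induction, $\cov_i(A)$ implies $\cov_l(A)$ for all $l\geq i$.

Now let $Q:\VV_l$ be a proposition with $A\to Q$. After lifting $Q$, we may assume $l\geq i$. Then $\cov_i(A)$ implies $\cov_l(A)$, which implies $Q$ by Proposition~\ref{prop:one-level}.
\end{proof}

Since nothing but the universes has been changed, the theorem has a direct syntactic reading.

\begin{theorem}[Elimination of truncations]\label{thm:conservative}
Let $\Phi$ be a closed type of $\UF$ which mentions no universe above $\UU_k$, nor the codes, decoding or univalence of such a universe. If $\Phi$ is inhabited in $\UF^{\geq k+1}$, then it is inhabited in $\UF$.
\end{theorem}
\begin{proof}
We translate expressions of $\UF^{\geq k+1}$ into expressions of $\UF$. For $i>k$, we replace $\UU_i$, its decoding, its operations on codes (including $u_{i-1}$ and the lifting into it), its univalence axiom and its truncation constants by their counterparts from Theorem~\ref{thm:main}. All other symbols are kept.

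The counterparts are fixed expressions applied to the translated arguments, so the translation commutes with substitution. It sends an instance of a rule or axiom that is not specific to the replaced symbols to another instance of the same rule or axiom. The remaining rules are the typings and judgmental equations of Definition~\ref{def:hierarchy}, univalence, and the typings of Definition~\ref{def:truncations}. Their translations are derivable by Theorem~\ref{thm:main}. By induction on derivations, the translation preserves all judgments. It leaves $\Phi$ unchanged.
\end{proof}

Replacing $\Phi$ by $\Psi\to\Phi$, we see that the theorem remains true under any further axiom $\Psi$ about $\UU_0,\ldots,\UU_k$.

Let us spell out the consequence for the theory $\UF^{\geq0}$, in which every universe has truncations. We call a closed type
\[
 \prd{\xi_1:D_1}\cdots\prd{\xi_m:D_m}\Phi
\]
\emph{schematic} if it uses universes only to declare parameters. Precisely, each $D_r$ is either a type $D'_r$ or has the form $D'_r\to\UU_{i_r}$. Parameters of the second kind occur only in types $\El(\xi_r(a))$, and apart from these, $\Phi$ and the $D'_r$ contain no symbol pertaining to universes or truncations. Every assertion about arbitrary types and families that can be written with $\emptyt$, $\unit$, $+$, $\N$, $\Sigma$, $\Pi$ and identity types is of this form.

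\begin{corollary}\label{cor:schematic}
The theory $\UF^{\geq0}$ has an interpretation in $\UF$ which changes only universes and truncations. A schematic type is inhabited in $\UF^{\geq0}$ if and only if it is inhabited in $\UF$.
\end{corollary}
\begin{proof}
Raising all universe levels by $k+1$ turns derivations of $\UF^{\geq0}$ into derivations of $\UF^{\geq k+1}$. Composing with the translation above gives the interpretation.

Given an inhabitant of a schematic type in $\UF^{\geq0}$, choose $k\geq i_r$ for all $r$ and raise the levels. Apply the resulting function to the original parameters, composing those of the second kind with $k+1$ liftings. Because $\El(\lift a)\jdeq\El(a)$, this gives an inhabitant of the original type in $\UF^{\geq k+1}$, and Theorem~\ref{thm:conservative} applies. The converse is trivial.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusions}

We have internalised the tower of coherently constant functions and used it to interpret propositional truncation in a predicative theory without higher inductive types. Several limits of these results deserve comment.

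First, we have not shown that the original universes are closed under truncation, and by Swan's result \cite{Swan} this cannot be shown. For the same reason, one cannot expect conservativity without some restriction on the universes that occur in the statement.

Second, the interpreted theory is exactly the one of Section~\ref{sec:background}. Our truncation has no judgmental computation rule. Our liftings commute with the operations on codes only up to paths, since the proofs of the sheaf condition differ. We also do not claim that $\VV_i$ is closed under general $W$-types for $i>k$, as well-foundedness of a tree has no evident reason to descend along covers.

Third, one may ask for other higher inductive types. Set quotients exist in the inner model at the price of one universe level \cite{dJE}, and we do not know whether that price can be avoided. For pushouts, no analogue of Theorem~\ref{thm:main} is possible. The $i$-types in $\UU_i$ form a univalent hierarchy \cite[Theorem 7.1.11]{HoTT}, so $\UF$ has an interpretation in which every universe contains only types of bounded truncation level. A univalent hierarchy with a universe closed under pushouts would, in contrast, have spheres of all dimensions in that universe. Whether pushouts are nevertheless conservative in the sense of Corollary~\ref{cor:schematic} is a question that needs a different method.

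Finally, the definability of the tower was expected in \cite{Kraus} to be as hard as that of semi-simplicial types. Our argument does not settle the latter problem. It depends on the fact that every tuple of points of $A$ spans a simplex, so that the simplices ending in a given vertex form a cone on the whole diagram. A single notion of cone then suffices at each level, and cones never have to be restricted to subdiagrams. For a general semi-simplicial type such restrictions are needed, and they bring their own coherence conditions with them.

\end{document}
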